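\documentclass[leqno,12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\C}{\mathbb C}
\newcommand{\h}[1]{\widehat{#1}}
\newcommand{\hk}[2]{{\widehat{#2}}^{#1}}
\newcommand{\hrk}[2]{h_r^{#1}(#2)}

\begin{document}

\subjclass[2020]{32E20, 46J10, 46J15}
\title[Dense exponentials and one-point parts]
{A doubly generated uniform algebra\\ with dense exponentials\\
and proper Shilov boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short, elementary proof is given of Izzo's theorem on polynomial hulls
with a one-point Gleason part and dense invertibles. The set $X$ is defined
by an explicit recursion, which shows that the exponentials are dense in
$P(X)$. As a result, there is a nontrivial polynomial hull in $\C^2$ all of
whose Gleason parts are single points.
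\end{abstract}

\maketitle

\section{Introduction}

Stolzenberg \cite{Stol} discovered that the polynomial hull $\h X$ of a
compact set $X\subset\C^2$ can be larger than $X$ without containing an
analytic disc. Dales and Feinstein \cite{DF} showed that the invertible
elements can even be dense in $P(X)$. Using Cole's root extensions
\cite{Cole}, Cole, Ghosh, and Izzo \cite{CGI} found a nontrivial hull in
$\C^3$ whose Gleason parts are all single points. In $\C^2$, Izzo
\cite{Izzo-part} obtained a hull in which one prescribed point of
$\h X\setminus X$ is a Gleason part, with $P(X)$ having dense invertibles,
and he asked whether every point could be made a Gleason part. The aim of
this note is to give a simpler proof of Izzo's results. The simplification
comes from proving a stronger statement, and it answers his question as well.

A uniform algebra $A$ is said to have \emph{dense exponentials} if
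$\{e^g:g\in A\}$ is dense in $A$. Such an algebra plainly has dense
invertibles, and all its Gleason parts are single points
(Lemma~\ref{parts}). Let $B$ be the open unit ball of $\C^2$.

\begin{theorem}\label{ball}
There is a compact set $X\subset\partial B$ such that $0\in\h X\setminus X$
and $P(X)$ has dense exponentials. In particular, every point of $\h X$ is
a one-point Gleason part for $P(X)$.
\end{theorem}

The general form of Izzo's theorem \cite[Theorem~1.2]{Izzo-part} involves
the hulls $\hk kX$ and $\hrk kX$, which are defined in Section~2. It is
contained in the next result.

\begin{theorem}\label{general}
Suppose that $\Sigma\subset\C^N$ is compact, that $2\leq k\leq N$, and that
$x_0\in\hk k\Sigma$. Then there is a compact set $X\subset\Sigma$ such that
$x_0\in\hrk{k-1}X\subset\h X$ and $P(X)$ has dense exponentials. Hence
$P(X)$ has dense invertibles, and every point of $\h X$ is a one-point
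Gleason part for $P(X)$. If $x_0\notin\Sigma$, then
$x_0\in\hrk{k-1}X\setminus X$.
\end{theorem}

The condition $x_0\notin\Sigma$ in the last sentence is tacit in
\cite{Izzo-part}. It cannot be dropped, since a point of $\partial B$ lies
in the hull of a compact set $X\subset\partial B$ only if it lies in $X$.

The two corollaries in \cite{Izzo-part} are strengthened in the same way.

\begin{corollary}\label{boundary}
If $x_0$ is a point of a bounded open set $\Omega\subset\C^N$, $N\geq2$,
then $\partial\Omega$ contains a compact set $X$ such that
$x_0\in\h X\setminus X$ and $P(X)$ has dense exponentials.
\end{corollary}

\begin{corollary}\label{Cantor}
There is a Cantor set $X\subset\C^3$ such that $\h X\neq X$ and $P(X)$ has
dense exponentials. In particular, every point of $\h X$ is a one-point
Gleason part for $P(X)$.
\end{corollary}

Corollary~\ref{Cantor} settles the other question left open in
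\cite{Izzo-part}; an example in $\C^4$ was given in
\cite[Theorem~7.2]{Izzo-spaces}. Dense exponentials were considered by
Dales and Feinstein \cite{DF}, who asked whether they can occur in a
nontrivial uniform algebra, and whether they can occur when the Shilov
boundary is proper. Izzo \cite{Izzo-Dirichlet} answered the first of these
questions with an algebra that is Dirichlet on its maximal ideal space.
Theorem~\ref{ball} answers the second. We are not aware of an earlier
example.

Section~2 contains the definitions and one lemma on Gleason parts.
Section~3 contains the construction and the proofs of the four results above.

\section{Preliminaries}

Let $X\subset\C^N$ be compact and nonempty. We write $\|f\|_X$ for the
supremum of $|f|$ on $X$, and $P(X)$ for the closure of the polynomials in
this norm. The \emph{polynomial hull} of $X$ is
\[
\h X=\{z\in\C^N: |p(z)|\leq\|p\|_X \text{ for every polynomial } p\}.
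\]
It is the maximal ideal space of $P(X)$. The hull of the empty set is
empty. By Taylor expansion, every entire function $f$ belongs to $P(X)$ and
satisfies $|f(z)|\leq\|f\|_X$ for $z\in\h X$.

The following hulls were introduced in \cite{Izzo-spaces}. A \emph{variety}
will mean a pure dimensional analytic subvariety of $\C^N$. For
$1\leq k\leq N$, a point $z$ is in the \emph{$k$-rational hull} $\hrk kX$
if $X$ meets every variety of codimension at most $k$ through $z$. For
$2\leq k\leq N$, a point $z$ is in the \emph{$k$-polynomial hull} $\hk kX$
if $z\in\h{X\cap V}$ for every variety $V$ of codimension at most $k-1$
through $z$. Both hulls lie in $\h X$. For $\hk kX$ this is clear. For
$\hrk kX$, note that if $|p(z)|>\|p\|_X$, then the hypersurface
$\{p=p(z)\}$ passes through $z$ and misses $X$.

For Theorem~\ref{ball} and Corollary~\ref{boundary} we need the maximum
principle on varieties (see \cite[Chapter~III]{GR}) in this form: if
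$\Omega\subset\C^N$ is bounded and open, and $V$ is a variety of positive
dimension, then
\begin{equation}\label{max}
\Omega\cap V\subset\h{\partial\Omega\cap V}.
\end{equation}

Two characters $\varphi$ and $\psi$ of a uniform algebra $A$ belong to the
same \emph{Gleason part} if $\|\varphi-\psi\|<2$ in $A^*$. The lemma below
is a special case of Cole's observation that a dense supply of roots forces
all parts to be trivial \cite[Lemma~1.1]{Cole}. We include a direct proof.

\begin{lemma}\label{parts}
If a uniform algebra $A$ has dense exponentials, then each of its Gleason
parts is a single point.
\end{lemma}

\begin{proof}
Given characters $\varphi\neq\psi$, take $f\in A$ with $\|f\|<1$ and
$\varphi(f)=0\neq\psi(f)$. Take $g_n\in A$ with $e^{g_n}\to f$ and
$\|e^{g_n}\|<1$. Then $\Re g_n<0$ on the maximal ideal space, and
$|\varphi(g_n)|\to\infty$. After adding integer multiples of $2\pi i$ to
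the $g_n$, we may assume that $\psi(g_n)$ is bounded. With
$t_n=|\varphi(g_n)|^{1/2}$, the functions $h_n=(t_n+g_n)/(t_n-g_n)$ lie in
the unit ball of $A$, and $\psi(h_n)\to1$ while $\varphi(h_n)\to-1$. Thus
$\|\varphi-\psi\|=2$.
\end{proof}

\section{The proofs}

As in \cite{Izzo-spaces, Izzo-part}, whose method goes back to Duval and
Levenberg \cite{DL}, the set $X$ will be a decreasing intersection of sets
on which some holomorphic function takes its values in a half-plane. We also
borrow from those papers the way varieties are used to keep $x_0$ in the
hull, and from \cite{DF, Izzo-spaces} the idea of removing the zeros of a
dense family of polynomials. What is new is the formula \eqref{recursion}.
In \cite{Izzo-part} each function is obtained by polynomial approximation on
a union of four sets, whose polynomial convexity rests on Kallin's lemma and
two further lemmas, and the Gleason part is controlled by an auxiliary
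sequence of compact sets. None of this is needed here.

\begin{lemma}\label{construction}
Let $\Sigma\subset\C^N$ be compact, and let $x_0\in\h\Sigma$. There is a
nonempty compact set $X\subset\Sigma$ such that
\begin{itemize}
\item[(i)] $X$ meets every compact set $K\subset\Sigma$ for which
$x_0\in\h K$, and
\item[(ii)] $P(X)$ has dense exponentials.
\end{itemize}
\end{lemma}

\begin{proof}
List as $p_1,p_2,\ldots$ the polynomials in $z-x_0$ that have coefficients
in $\mathbb Q+i\mathbb Q$ and constant term $1$, and put
$m_j=\|p_j\|_\Sigma$. Define entire functions by
\begin{equation}\label{recursion}
f_0=1,\qquad f_j=p_j\,e^{2m_j(f_{j-1}-1)}\quad(j\geq1),
\end{equation}
so that $f_j(x_0)=1$ for all $j$. Set
\[
X_j=\Sigma\cap\{\Re f_j\geq 1/2\},\qquad X=\bigcap_{j=0}^\infty X_j.
\]
On $\Sigma\setminus X_{j-1}$ we have $|f_j|\leq m_je^{-m_j}\leq 1/e<1/2$.
Therefore $X_j\subset X_{j-1}$.

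(i) If $K\subset\Sigma$ is compact and $x_0\in\h K$, then
$\|e^{f_j}\|_K\geq|e^{f_j(x_0)}|=e$, so $\Re f_j\geq1$ at some point of $K$.
The compact sets $K\cap X_j$ are thus nonempty and decreasing, and so
$K\cap X$ is nonempty. Taking $K=\Sigma$ shows that $X$ is nonempty.

(ii) Since $\Re f_j\geq1/2$ on $X$, we have $\|1-\varepsilon f_j\|_X<1$ for
small $\varepsilon>0$. The logarithmic series then gives $g_j\in P(X)$ with
$f_j=e^{g_j}$ on $X$. By \eqref{recursion},
\[
p_j=e^{\,g_j-2m_j(f_{j-1}-1)}\quad\text{on } X.
\]
Hence $cp_j$ is an exponential in $P(X)$ for every $j$ and every
$c\in\C\setminus\{0\}$. These functions are dense in $P(X)$, because they
include all polynomials in $z-x_0$ with coefficients in
$\mathbb Q+i\mathbb Q$ and nonzero constant term.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ball}]
Apply Lemma~\ref{construction} with $\Sigma=\partial B$ and $x_0=0$. For a
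nonconstant polynomial $p$, let $V$ be the curve $\{p=p(0)\}$. By
\eqref{max}, $0\in\h{\partial B\cap V}$, so $X$ meets $V$ by (i). Thus
$|p(0)|\leq\|p\|_X$, which shows that $0\in\h X$. The remaining assertions
follow from (ii) and Lemma~\ref{parts}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
Take $X$ from Lemma~\ref{construction}. If $V$ is a variety of codimension
at most $k-1$ through $x_0$, then $x_0\in\h{\Sigma\cap V}$ by hypothesis,
so $X$ meets $V$ by (i). Thus $x_0\in\hrk{k-1}X\subset\h X$. The remaining
assertions follow from (ii), Lemma~\ref{parts}, and the inclusion
$X\subset\Sigma$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{boundary}]
By \eqref{max}, $x_0\in\hk N{\partial\Omega}$. Since
$x_0\notin\partial\Omega$, it suffices to apply Theorem~\ref{general} with
$\Sigma=\partial\Omega$ and $k=N$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cantor}]
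As in \cite{Izzo-part}, we start from a Cantor set $\Sigma\subset\C^3$
whose $2$-polynomial hull contains the closed unit ball
\cite[Theorem~6.1]{Izzo-spaces}. Fix $x_0\in\hk2\Sigma\setminus\Sigma$. By
Theorem~\ref{general} there is a compact set $Y\subset\Sigma$ such that
$x_0\in\h Y$ and $P(Y)$ has dense exponentials.

Let $\mu$ be a Jensen measure for $x_0$ on $Y$, that is, a probability
measure with $\log|p(x_0)|\leq\int\log|p|\,d\mu$ for all polynomials $p$.
Such a measure exists by a theorem of Bishop (see
\cite[Section~II.2]{Gamelin}). Let $X$ be its support. The inequality shows
that $x_0\in\h X$. Applied to a polynomial with $p(x_0)=1$ and $p(y)=0$, it
also shows that $\mu(\{y\})=0$ for each $y\in Y$. So $X$ has no isolated
points, and being a nonempty closed subset of $\Sigma$, it is a Cantor set
that does not contain $x_0$. The restriction map $P(Y)\to P(X)$ is a
continuous homomorphism with dense range, so $P(X)$ has dense exponentials,
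and Lemma~\ref{parts} applies.
\end{proof}

\end{document}
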